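\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\m}{^{-1}}
\newcommand{\FM}{\operatorname{FMat}_X}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\Col}{\operatorname{Col}}

\title[Graded algebras as partial crossed products]
{Graded algebras as partial crossed products by means of two infinite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\B=\bigoplus_{g\in G}\B_g$ be a graded algebra with enough local units
in which $\B_g\B_{g\m}\B_g=\B_g$ for all $g$. By a theorem of Dokuchaev,
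Exel and Sim\'on, $\B$ is stably isomorphic to a crossed product by a
twisted partial action of $G$. We give a short proof which uses only matrix
multiplication. The isomorphism is $a\mapsto VaU$ for two explicit infinite
matrices, the group acts by permuting indices, and the twisting is trivial.
We also give a shorter proof of the same authors' criterion for a
homogeneously non-degenerate graded algebra to be a crossed product.
\end{abstract}

\maketitle

\section{Introduction}

A crossed product by a partial action of a group $G$ is graded by $G$, and
it is natural to ask how far a general graded algebra is from being of this
form. For $C^*$-algebras an answer was found by Exel \cite{E0}. With the
help of the Brown--Green--Rieffel theorem \cite{BGR}, he showed that after
stabilization every second countable Fell bundle comes from a twisted
partial action. For discrete groups the twisting was later removed by Sehnem
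\cite{Seh} (see \cite[Chapter 27]{Ebook}).

The ring theoretic answer is due to Dokuchaev, Exel and Sim\'on \cite{DES}.
Let $\B=\bigoplus_{g\in G}\B_g$ be a graded algebra such that
\begin{equation}\label{P}
\B_g\B_{g\m}\B_g=\B_g\qquad\text{for all }g\in G,
\end{equation}
and suppose that each $\D_g=\B_g\B_{g\m}$ has orthogonal local units. Their
article culminates in the following statement \cite[Theorem 8.5]{DES}: for a
suitable infinite set $X$, the algebra $\FM(\B)$ of $X\times X$ matrices
over $\B$ with finitely many non-zero entries is graded isomorphic to the
crossed product by a twisted partial action of $G$ on $\FM(\B_1)$.

The original proof has two parts. The first is a criterion
\cite[Theorem 6.1]{DES}, which recognizes crossed products by certain
multipliers of linking algebras. The second produces these multipliers from
the Morita theory of idempotent rings \cite{GS} and the Eilenberg trick. It
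requires a theory of finitely determined maps, needed to convert an
isomorphism of left modules into a row and column summable matrix. The later
algebraic stabilization theorems of \cite{ADES} and \cite{ADE} rely on the
same technique.

Our purpose is to prove the theorem without either part. After fixing the
notation in Section~\ref{sec:prelim}, we write down in
Section~\ref{sec:matrices} two matrices $U$ and $V$, made of bidiagonal
blocks, with $UV=1$. In Section~\ref{sec:stable} we compute the images
$[\B_t]$ and $[\D_t]$ of $\FM(\B_t)$ and $\FM(\D_t)$ under $a\mapsto VaU$,
and find that
$$[\D_t]\,\pi_t=[\B_t]=\pi_t\,[\D_{t\m}],$$
where $t\mapsto\pi_t$ is a representation of $G$ by permutation matrices.
This is the required crossed product structure (Theorem~\ref{stable}). There
is no cocycle to construct or to check, and the proof is complete at that
point.

The closest earlier work besides \cite{DES} is that of Abadie, Dokuchaev and
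Exel \cite{ADE}. They show that an algebra satisfying \eqref{P} is
strongly-graded-equivalent to an untwisted crossed product of its partial
smash product. They also show, by the technique of \cite{DES}, that in the
presence of orthogonal local units this kind of equivalence implies stable
graded isomorphism. We therefore claim no novelty for the absence of a
twisting. Our partial action is a matrix amplification of theirs, which in
turn is the analogue of Sehnem's, and the use of permutation matrices goes
back to Cohen--Montgomery duality \cite{CM}. The matrices $U$ and $V$ are a
closed form of the Eilenberg trick, applied to the dual bases of
\cite[Section 7]{DES} in the one-sided manner of Kasparov's stabilization
theorem \cite{Kas}. What we add is that this closed form handles rows and
columns, and all $g\in G$, at once, so that it yields the graded isomorphism
directly.

The criterion is of interest in itself, and we reprove it in
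Sections~\ref{sec:w} and~\ref{sec:criterion}. The formulas for the action
and the twisting are those of \cite{DES}, as is the idea of extending the
multipliers to one-sided ideals of $\B$. The saving comes from starting with
only two maps and three identities. This dispenses with the multiplier
computations of \cite[Sections 3 and 4]{DES}, and it gives the criterion
together with its $s$-unital variant \cite[Theorem 6.5]{DES}. Finally, our
set $X$ is at least as large as $G$, which the argument of \cite{DES} does
not require. In Section~\ref{sec:size} we recover this refinement as well.
No result of the cited papers is used in the proofs.

\section{Twisted partial actions and homogeneous components}\label{sec:prelim}

Algebras are associative, not necessarily unital, and defined over a
commutative unital ring $k$. The product $MN$ of two $k$-submodules is the
span of the products of their elements. A \emph{multiplier} $w$ of an
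algebra $\K$ is a pair of $k$-linear maps $a\mapsto aw$, $a\mapsto wa$ of
$\K$ such that
$$(ab)w=a(bw),\qquad w(ab)=(wa)b,\qquad (aw)b=a(wb).$$
The multipliers form a unital algebra $\M(\K)$ under composition. If
$\K^2=\K$, then $(wc)w'=w(cw')$, since for $c=ab$ both sides equal
$(wa)(bw')$. The following definition is taken from \cite[Section 2]{DES}.

\begin{defi}\label{tpa}
A twisted partial action $\Theta$ of a group $G$ on an algebra $\A$ consists
of ideals $\D_g$ of $\A$, algebra isomorphisms $\theta_g:\D_{g\m}\to\D_g$
and invertible multipliers $w_{g,h}\in\M(\D_g\D_{gh})$ such that, for all
$g,h,t\in G$:
\begin{enumerate}
\item[(i)] $\D_g^2=\D_g$ and $\D_g\D_h=\D_h\D_g$;
\item[(ii)] $\D_1=\A$ and $\theta_1=\mathrm{id}$;
\item[(iii)] $\theta_g(\D_{g\m}\D_h)=\D_g\D_{gh}$;
\item[(iv)] $\theta_g\theta_h(a)=w_{g,h}\theta_{gh}(a)w_{g,h}\m$ for
$a\in\D_{h\m}\D_{(gh)\m}$;
\item[(v)] $w_{1,g}=w_{g,1}=1$;
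\item[(vi)] $\theta_g(aw_{h,t})w_{g,ht}=\theta_g(a)w_{g,h}w_{gh,t}$ for
$a\in\D_{g\m}\D_h\D_{ht}$.
\end{enumerate}
Its crossed product is $\A\rtimes_\Theta G=\bigoplus_{g}\D_g\delta_g$,
graded by these summands, with
$$(a\delta_g)(b\delta_h)=\theta_g\bigl(\theta_g\m(a)b\bigr)w_{g,h}\delta_{gh}.$$
\end{defi}

We shall not need the general fact that crossed products are associative,
as each one we construct is identified with an associative algebra.

For a $G$-graded algebra $\B$ we write $\A=\B_1$ and $\D_g=\B_g\B_{g\m}$.
Each $\D_g$ is an ideal of $\A$. Condition \eqref{P} says that
$\D_g\B_g=\B_g=\B_g\D_{g\m}$, and so it implies
$$\A\B_g=\B_g=\B_g\A,\qquad \D_1=\A,\qquad \D_g^2=\D_g.$$
We use these equalities without comment. The next ones are essentially
\cite[Lemma 5.3]{DES}.

\begin{lema}\label{easy}
If $\B$ satisfies \eqref{P}, then the ideals $\D_g$ commute, and for all
$g,h\in G$
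\begin{gather}
\D_g\B_{gh}=\B_g\B_h=\B_{gh}\D_{h\m},\label{absorb}\\
\B_g\D_h=\D_{gh}\B_g.\label{move}
\end{gather}
\end{lema}

\begin{proof}
We have $\D_g\B_{gh}=\B_g(\B_{g\m}\B_{gh})\subseteq\B_g\B_h
=\D_g\B_g\B_h\subseteq\D_g\B_{gh}$, and the other half of \eqref{absorb} is
symmetric. Applying \eqref{absorb} to the pair $(gh,h\m)$ gives
\eqref{move}. By \eqref{move}, $\D_g\D_h=\B_g\D_{g\m h}\B_{g\m}=\D_h\D_g$.
\end{proof}

\section{Constructing the matrices $U$ and $V$}\label{sec:matrices}

A ring $\R$ has \emph{orthogonal local units} if it contains a set $E$ of
pairwise orthogonal idempotents with
$\R=\bigoplus_{e\in E}\R e=\bigoplus_{e\in E}e\R$. A graded algebra has
\emph{enough local units} if each $\D_g$ has such a set $E_g$. In this
section $\B$ satisfies \eqref{P} and has enough local units, and $X$ is an
infinite set with $|X|\ge|E_g|$ for all $g$.

Matrices will have entries in the algebra obtained by adjoining a unity to
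$\B$. We call a matrix \emph{finite} if it has finitely many non-zero
entries, and \emph{row-finite} or \emph{column-finite} if each of its rows
or columns, respectively, is finite. For a $k$-submodule $M\subseteq\B$ we
denote by $\Row(M)$, $\Col(M)$ and $\FM(M)$ the finite rows, columns and
square matrices over $M$ indexed by $X$. In every matrix product below, each
entry expands into a sum with finitely many non-zero terms, so brackets may
be moved freely.

\begin{lema}\label{shift}
For each $g\in G$ there are a row-finite $X\times(\{*\}\sqcup X)$ matrix
$U_g$ and a column-finite $(\{*\}\sqcup X)\times X$ matrix $V_g$ such that
$$U_gV_g=1,\qquad \Row(\A)\,U_g=\B_g\oplus\Row(\A),\qquad
V_g\Col(\A)=\B_{g\m}\oplus\Col(\A).$$
\end{lema}

\begin{proof}
Each $f\in E_{g\m}$ lies in $\B_{g\m}\B_g$, so $f=y_fx_f$ for a row $y_f$
over $\B_{g\m}$ and a column $x_f$ over $\B_g$ of the same finite length.
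Since $f=f^3$, we may assume that $fy_f=y_f$ and $x_ff=x_f$. Concatenate the
$y_f$ into one row $y$ and the $x_f$ into one column $x$. Append zeros so
that both are indexed by $X$.

Because the idempotents $f$ are orthogonal, the matrix $p=xy$ is block
diagonal. Its non-zero blocks are among the finite square matrices $x_fy_f$
over $\A$. Block by block we see that $px=x$, $yp=y$ and $p^2=p$. Put
$q=1-p$ and
$$
U_g=\left(\begin{array}{c|cccc}
x&q&0&0&\cdots\\
0&p&q&0&\cdots\\
0&0&p&q&\\
\vdots&\vdots&&\ddots&\ddots
\end{array}\right),\qquad
V_g=\left(\begin{array}{cccc}
y&0&0&\cdots\\ \hline
q&p&0&\cdots\\
0&q&p&\\
\vdots&&\ddots&\ddots
\end{array}\right).
$$
The first column of $U_g$ and the first row of $V_g$ have index $*$. The
other indices run over $\mathbb N\times X$, which we identify with $X$ by a
bijection. Clearly $U_g$ is row-finite and $V_g$ is column-finite. Also
$U_gV_g=1$, because $xy+q^2=p^2+q^2=1$ and $pq=qp=0$.

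For a finite row $r=(r_0,r_1,\dots)$ with blocks $r_n\in\Row(\A)$ we have
$$rU_g=(r_0x\mid r_0q+r_1p,\ r_1q+r_2p,\ \dots)\in\B_g\oplus\Row(\A).$$
Conversely, let $(b\mid s_0,s_1,\dots)\in\B_g\oplus\Row(\A)$. Since
$b\in\B_g\D_{g\m}$, we have $bf=0$ for almost all $f\in E_{g\m}$, and
$\sum_f bf=b$. Hence $by\in\Row(\A)$ and $(by)x=b$. Take
$$r_0=by+s_0q,\qquad r_n=s_{n-1}p+s_nq\quad(n\ge1).$$
Then $r$ is a finite row over $\A$. As $qx=0$ and $yq=0$, we get $r_0x=b$
and $r_nq+r_{n+1}p=s_nq+s_np=s_n$. This proves the statement about rows.

The statement about columns is its mirror image. A preimage of the column
with blocks $c\in\B_{g\m}$, $s_0,s_1,\ldots$ has blocks $xc+qs_0$ and
$ps_{n-1}+qs_n$ $(n\ge1)$.
\end{proof}

\begin{prop}\label{UV}
Let $H$ be a subset of $G$ with $1\in H$ and $|H|\le|X|$. There are a
row-finite $X\times(H\times X)$ matrix $U$ and a column-finite
$(H\times X)\times X$ matrix $V$ such that
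$$UV=1,\qquad \Row(\A)\,U=\bigoplus_{g\in H}\Row(\B_g),\qquad
V\Col(\A)=\bigoplus_{g\in H}\Col(\B_{g\m}).$$
\end{prop}

\begin{proof}
Give the label $g$ to the column $*$ of $U_g$, and the label $1$ to its
other columns. Let $U$ be the block diagonal matrix formed by $|X|$ copies
of $U_g$ for each $g\in H$, and form $V$ from the $V_g$ in the same way.
Then $U$ has $|X|$ rows, and each $g\in H$ labels exactly $|X|$ of its
columns. Index the rows by $X$ and the columns labelled $g$ by
$\{g\}\times X$, and index the columns and rows of $V$ correspondingly.
Since $\A=\B_1$, the three equalities follow from Lemma~\ref{shift}.
\end{proof}

\section{The stable isomorphism}\label{sec:stable}

We can now prove \cite[Theorem 8.5]{DES}. The homogeneous component of
degree $g$ of $\FM(\B)$ is $\FM(\B_g)$.

\begin{teo}\label{stable}
Let $G$ be any group, and let $\B$ be a $G$-graded algebra which satisfies
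\eqref{P} and has enough local units. Let $X$ be an infinite set with
$|X|\ge|G|$ and $|X|\ge|E_g|$ for all $g\in G$. Then there is a twisted
partial action $\Theta$ of $G$ on $\FM(\B_1)$ such that
$$\FM(\B)\cong\FM(\B_1)\rtimes_\Theta G$$
as graded algebras. Moreover, one can take $w_{g,h}=1$ for all $g,h\in G$.
\end{teo}

\begin{proof}
Take $U$ and $V$ from Proposition~\ref{UV} with $H=G$. For $a\in\FM(\B)$ the
matrices $aU$, $Va$ and $\Phi(a)=VaU$ are finite. Since $UV=1$, we have
$\Phi(a)\Phi(b)=\Phi(ab)$ and $U\Phi(a)V=a$. Thus $\Phi$ is an injective
homomorphism of algebras.

For a $k$-submodule $M\subseteq\B$ with $\A M\A=M$, put $[M]=\Phi(\FM(M))$.
Then $[M][N]=[MN]$. It suffices to present $[\B]=\bigoplus_t[\B_t]$ as a
crossed product over $[\A]$. View its elements as $G\times G$ arrays of
$X\times X$ blocks. From $\FM(M)=\Col(\A)\,M\Row(\A)$ we get
$[M]=(V\Col(\A))\,M\,(\Row(\A)U)$. By Proposition~\ref{UV} this means that
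\begin{equation}\label{image}
[M]=\{\,c\text{ finite}\ :\ c_{g,h}\in\FM(\B_{g\m}M\B_h)
\text{ for all }g,h\in G\,\}.
\end{equation}

For $t\in G$ let $\pi_t$ be the permutation matrix with identity blocks in
the positions $(tg,g)$, $g\in G$. Then
$$\pi_1=1,\qquad \pi_s\pi_t=\pi_{st},\qquad (c\pi_t)_{g,h}=c_{g,th},\qquad
(\pi_tc)_{g,h}=c_{t\m g,h}.$$
By \eqref{absorb},
$$\B_{g\m}\D_t\B_{th}=\B_{g\m}\B_t\B_h=\B_{g\m t}\D_{t\m}\B_h,$$
and in view of \eqref{image} this says that
\begin{equation}\label{key}
[\D_t]\,\pi_t=[\B_t]=\pi_t\,[\D_{t\m}].
\end{equation}

The $[\D_t]$ are commuting idempotent ideals of $[\A]=[\D_1]$, by
Lemma~\ref{easy}. By \eqref{key}, $\theta_t(c)=\pi_tc\pi_t\m$ is an
isomorphism $[\D_{t\m}]\to[\D_t]$. By \eqref{key} and \eqref{move},
$$\pi_t[\D_{t\m}][\D_s]=[\B_t\D_s]=[\D_{ts}\B_t]=[\D_{ts}][\D_t]\pi_t,$$
which is axiom (iii) of Definition~\ref{tpa}. With all $w_{s,t}=1$, the
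remaining axioms follow from $\pi_1=1$ and $\pi_s\pi_t=\pi_{st}$.

Finally, by \eqref{key} the map $a\delta_t\mapsto a\pi_t$ is a graded linear
bijection from the crossed product onto $[\B]$. It is multiplicative,
because for $a\in[\D_s]$ and $b\in[\D_t]$
$$(a\pi_s)(b\pi_t)=\pi_s\,\theta_s\m(a)b\,\pi_t
=\theta_s\bigl(\theta_s\m(a)b\bigr)\pi_{st}.$$
Transporting the action to $\FM(\B_1)$ by $\Phi$ completes the proof.
\end{proof}

\section{Constructing a twisting}\label{sec:w}

We turn to the question of when $\B$ itself is a crossed product. Local
units are not assumed in this section or the next. One calls $\B$
\emph{homogeneously non-degenerate} if $b\B_{g\m}\ne0$ and $\B_{g\m}b\ne0$
whenever $0\ne b\in\B_g$.

\begin{defi}
A linking pair $u_g$ of degree $g$ is a pair of $k$-linear bijections
$$\D_g\ni a\mapsto au_g\in\B_g,\qquad \D_{g\m}\ni d\mapsto u_gd\in\B_g$$
such that, for all $a,a'\in\D_g$ and $d,d'\in\D_{g\m}$,
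$$(aa')u_g=a(a'u_g),\qquad u_g(dd')=(u_gd)d',\qquad (au_g)d=a(u_gd).$$
\end{defi}

These are the maps $\psi_g,\psi'_g$ of \cite[Theorem 6.5]{DES}. In this
section $\B$ is homogeneously non-degenerate and satisfies \eqref{P}, and a
linking pair $u_g$ is given for every $g\in G$.

\begin{lema}\label{extend}
{\rm(i)} If $z\in\B\D_g$ and $z\D_g=0$, then $z=0$. If $z\in\D_g\B$ and
$\D_gz=0$, then $z=0$.

{\rm(ii)} The pair $u_g$ extends to an isomorphism $z\mapsto zu_g$ of left
$\B$-modules $\B\D_g\to\B\D_{g\m}$ and an isomorphism $z'\mapsto u_gz'$ of
right $\B$-modules $\D_{g\m}\B\to\D_g\B$. They satisfy
\begin{equation}\label{adjoint}
(zu_g)z'=z(u_gz').
\end{equation}
\end{lema}

\begin{proof}
By symmetry it is enough to treat $\B\D_g$.

(i) If $z\in\D_g$, then
$(zu_g)\B_{g\m}=(zu_g)\D_{g\m}\B_{g\m}=z\B_g\B_{g\m}=0$, so $zu_g=0$ and
$z=0$. In general we may assume that $z$ is homogeneous, say
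$z\in\B_t\D_g$. The case just settled applies to the elements of
$\B_{t\m}z\subseteq\D_g$. Hence $\B_{t\m}z=0$, and $z=0$.

(ii) Note that $\B\B_g=\B\D_{g\m}$ by \eqref{P}. Given finitely many
$b_i\in\B$ and $a_i\in\D_g$, put $z=\sum b_ia_i$ and
$\tilde z=\sum b_i(a_iu_g)$. Then $\tilde zd=z(u_gd)$ for all
$d\in\D_{g\m}$, so by (i)
$$\tilde z=0\iff z\B_g=0\iff z\D_g=0\iff z=0.$$
Thus $zu_g=\tilde z$ is a well-defined left $\B$-linear bijection onto
$\B\B_g$. It extends the given map because $\D_g=\D_g^2$. To obtain
\eqref{adjoint}, multiply $(au_g)d=a(u_gd)$ on both sides by elements of
$\B$.
\end{proof}

Write $z\mapsto zv_g$ and $z'\mapsto v_gz'$ for the inverses of these
isomorphisms. By \eqref{adjoint}, $(zv_g)z'=z(v_gz')$ as well. From
$\B_{g\m}=\B_{g\m}\D_g=\D_{g\m}\B_{g\m}$ we get
\begin{equation}\label{other}
\B_{g\m}u_g=\D_{g\m},\qquad u_g\B_{g\m}=\D_g.
\end{equation}
Define a linear bijection $\theta_g:\D_{g\m}\to\D_g$ by
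$\theta_g(d)=(u_gd)v_g$, so that $u_gd=\theta_g(d)u_g$. Then \eqref{adjoint}
gives
\begin{equation}\label{commute}
(zu_g)d=(z\theta_g(d))u_g\qquad(z\in\B\D_g,\ d\in\D_{g\m}).
\end{equation}
In expressions such as $au_gu_h$ and $u_gu_ha$, the map nearest to $a$ is
applied first.

\begin{prop}\label{action}
The formulas $aw_{g,h}=au_gu_hv_{gh}$ and $w_{g,h}a=u_gu_hv_{gh}a$ define an
invertible multiplier of $\D_g\D_{gh}$. If $u_1$ is the pair of identity
maps, then the $\D_g$, $\theta_g$ and $w_{g,h}$ form a twisted partial
action of $G$ on $\A$.
\end{prop}

\begin{proof}
Put $\K=\D_g\D_{gh}$ and $w=w_{g,h}$. By Lemma~\ref{easy} and
\eqref{other},
\begin{gather*}
\K u_g=\D_{gh}\B_g=\B_g\D_h,\qquad
(\B_g\D_h)u_h=\B_g\B_h=\D_g\B_{gh}=\K u_{gh},\\
v_{gh}\K=\B_{(gh)\m}\D_g=\B_{h\m}\B_{g\m},\qquad
u_h(\B_{h\m}\B_{g\m})=\B_{g\m}\D_{gh}=v_g\K.
\end{gather*}
So the two formulas define a left and a right module automorphism of $\K$.
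They form a multiplier by \eqref{adjoint} and its analogue for $v_{gh}$, and
their inverses form the inverse multiplier. By definition,
\begin{equation}\label{w}
(aw_{g,h})u_{gh}=au_gu_h\qquad(a\in\D_g\D_{gh}).
\end{equation}

Axioms (i), (ii) and (v) are clear. The map $\theta_g$ is multiplicative,
since by \eqref{commute}
$$\theta_g(dd')u_g=(u_gd)d'=(\theta_g(d)u_g)d'=(\theta_g(d)\theta_g(d'))u_g.$$
Axiom (iii) follows from $u_g(\D_{g\m}\D_h)=\B_g\D_h=\K u_g$.

For (iv), let $d\in\D_{h\m}\D_{(gh)\m}$. By (iii),
$\theta_h(d)\in\D_h\D_{g\m}$, and both $\theta_{gh}(d)$ and
$\theta_g\theta_h(d)$ lie in $\K$. Multiplying \eqref{w} on the right by $d$
and using \eqref{commute}, we get for all $a\in\K$
$$\bigl((aw)\theta_{gh}(d)\bigr)u_{gh}=(a\,\theta_g\theta_h(d))u_gu_h
=\bigl((a\,\theta_g\theta_h(d))w\bigr)u_{gh}.$$
Hence $c=w\theta_{gh}(d)-\theta_g\theta_h(d)w\in\K$ satisfies
$\D_g\D_{gh}c=0$. Applying Lemma~\ref{extend}(i) twice gives $c=0$.

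For (vi) we may take $a=dc$ with $d\in\D_{g\m}$ and $c\in\D_h\D_{ht}$.
Multiply the equality $(cw_{h,t})u_{ht}=cu_hu_t$ on the left by the element
$u_gd$ of $\B$. The result is $(u_g(aw_{h,t}))u_{ht}=(u_ga)u_hu_t$, that is,
$$\theta_g(aw_{h,t})u_gu_{ht}=\theta_g(a)u_gu_hu_t.$$
The elements $\theta_g(aw_{h,t})$, $\theta_g(a)$ and $\theta_g(a)w_{g,h}$
lie in $\D_g\D_{gh}\D_{ght}$, by (i) and (iii). So \eqref{w} turns the last
equality into
$$\bigl(\theta_g(aw_{h,t})w_{g,ht}\bigr)u_{ght}
=\bigl(\theta_g(a)w_{g,h}w_{gh,t}\bigr)u_{ght},$$
and it remains to cancel $u_{ght}$.
\end{proof}

\section{The criterion}\label{sec:criterion}

The \emph{linking algebras} of a graded algebra $\B$ are
$$\C_g=\begin{pmatrix}\D_g&\B_g\\ \B_{g\m}&\D_{g\m}\end{pmatrix}.$$
The matrix units $e_{11}$ and $e_{22}$ act on $\C_g$ as multipliers. The
equivalence of (a) and (b) below, together with the last assertion, is
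\cite[Theorem 6.1]{DES}.

\begin{teo}\label{criterion}
For a homogeneously non-degenerate $G$-graded algebra $\B$ the following are
equivalent:
\begin{enumerate}
\item[(a)] $\B$ is graded isomorphic to a crossed product by a twisted
partial action of $G$;
\item[(b)] \eqref{P} holds, and for each $g\in G$ there are
$u_g,v_g\in\M(\C_g)$ with $u_gv_g=e_{11}$ and $v_gu_g=e_{22}$;
\item[(c)] \eqref{P} holds, and for each $g\in G$ there is a linking pair
$u_g$.
\end{enumerate}
In this case, take $u_1$ to be the identity pair and let $\Theta$ be the
action of Proposition~\ref{action}. Then
$\sum a_g\delta_g\mapsto\sum a_gu_g$ is a graded isomorphism
$\B_1\rtimes_\Theta G\to\B$, with inverse
$\sum b_g\mapsto\sum(b_gv_g)\delta_g$.
\end{teo}

\begin{proof}
(c)$\Rightarrow$(a). The two maps in the statement are mutually inverse
graded linear bijections. For $a\in\D_g$ and $b\in\D_h$ we have
$au_g=u_g\theta_g\m(a)$. So Lemma~\ref{extend} and \eqref{w} give
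$$(au_g)(bu_h)=\bigl(u_g(\theta_g\m(a)b)\bigr)u_h
=\theta_g(\theta_g\m(a)b)u_gu_h
=\bigl(\theta_g(\theta_g\m(a)b)w_{g,h}\bigr)u_{gh}.$$

(a)$\Rightarrow$(c). Let $\B=\bigoplus_g\D_g\delta_g$ be a crossed product,
and identify $a\delta_1$ with $a$. Then
$\B_g\B_{g\m}=\theta_g(\D_{g\m}^2)w_{g,g\m}=\D_g$, so the notation is
consistent. For $a,b\in\D_g$ and $d\in\D_{g\m}$ we have
$a(b\delta_g)=ab\delta_g$ and $(b\delta_g)d=b\theta_g(d)\delta_g$. Hence
\eqref{P} holds, and $au_g=a\delta_g$, $u_gd=\theta_g(d)\delta_g$ is a
linking pair.

(c)$\Rightarrow$(b). By Lemma~\ref{extend} and \eqref{other}, formal matrix
multiplication by
$$\begin{pmatrix}0&u_g\\0&0\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}0&0\\v_g&0\end{pmatrix}$$
defines two multipliers of $\C_g$. Their products are $e_{11}$ and $e_{22}$.

(b)$\Rightarrow$(c). We have $e_{11}u_g=u_gv_gu_g=u_ge_{22}$, and similarly
$e_{22}v_g=v_ge_{11}$. So $c\mapsto cu_g$ is an isomorphism of left
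$\C_g$-modules from the first column of $\C_g$ onto the second, with inverse
$c\mapsto cv_g$. Multiplying both columns on the left by the corner $\D_g$,
we see that it restricts to a bijection $\D_g\to\B_g$. Likewise
$c\mapsto u_gc$ maps the second row isomorphically onto the first.
Multiplying both rows on the right by the corner $\D_{g\m}$, we see that it
restricts to a bijection $\D_{g\m}\to\B_g$. The three multiplier identities
make these bijections a linking pair.
\end{proof}

\begin{remark}\label{sunital}
Suppose that each $\D_g$ is $s$-unital, that is, every finite subset of it
has a common left unit and a common right unit in $\D_g$. If \eqref{P}
holds, then $b\in\D_gb$ and $b\in b\D_{g\m}$ for all $b\in\B_g$, so $\B$ is
homogeneously non-degenerate. As (a)$\Rightarrow$(c) did not use
non-degeneracy, (a) and (c) are equivalent for every such $\B$. This is
\cite[Theorem 6.5]{DES}.
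\end{remark}

\section{Index sets smaller than the group}\label{sec:size}

If a twisting is allowed, the size of $G$ plays no role in
Theorem~\ref{stable}.

\begin{prop}\label{small}
Let $\B$ satisfy \eqref{P} and have enough local units, and let $X$ be any
infinite set with $|X|\ge|E_g|$ for all $g\in G$. Then $\FM(\B)$ has a
linking pair of every degree, and it is graded isomorphic to the crossed
product by a twisted partial action of $G$ on $\FM(\B_1)$.
\end{prop}

\begin{proof}
The graded algebra $\FM(\B)$ satisfies \eqref{P}, and the rings
$\FM(\B_g)\FM(\B_{g\m})=\FM(\D_g)$ are $s$-unital. By
Theorem~\ref{criterion} and Remark~\ref{sunital}, it is enough to find a
linking pair of each degree $g\ne1$.

Apply Proposition~\ref{UV} to $H=\{1,g\}$ to get $U,V$, and to
$H=\{g\m,1\}$ to get $U',V'$, listing the blocks in the order shown.
Multiply its row equalities on the left by $\D_g$ and by $\B_g$,
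respectively. Multiply its column equalities on the right by $\B_g$ and by
$\D_{g\m}$, respectively. This gives
\begin{gather*}
\Row(\D_g)\,U=\Row(\D_g)\oplus\Row(\B_g)=\Row(\B_g)\,U',\\
V\Col(\B_g)=\Col(\B_g)\oplus\Col(\D_{g\m})=V'\Col(\D_{g\m}).
\end{gather*}
Since $UV=U'V'=1$, it follows that $a\mapsto(aU)V'$ is a bijection
$\FM(\D_g)\to\FM(\B_g)$, and that $d\mapsto U(V'd)$ is a bijection
$\FM(\D_{g\m})\to\FM(\B_g)$. These maps are the right and the left
multiplication by the same matrix $UV'$, so they form a linking pair.
\end{proof}

\begin{remark}
Let $(\R,\R',M,M')$ be a Morita context with unital bimodules and surjective
pairings, in which $\R$ and $\R'$ have orthogonal local units. Grade its
linking algebra by $\mathbb Z$, placing $M'$, $\R\oplus\R'$ and $M$ in
degrees $-1$, $0$ and $1$. Proposition~\ref{small} applies. The linking pair
of degree $1$ is then the pair of maps in \cite[Theorem 8.2]{DES}, and the
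associated isomorphism $\FM(\R')\cong\FM(\R)$ is the algebraic
Brown--Green--Rieffel theorem \cite[Corollary 8.4]{DES}.
\end{remark}

\end{document}
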